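\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\p}{\ensuremath{\mathrm{P}}}
\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\NT}{\ensuremath{\mathrm{NONDET\mbox{-}TIME}[f(N),\,\mathrm{poly}]}}

\title{A Short Proof That a Few Mavericks Do Not Protect\\ a Single-Peaked Electorate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Controlling an approval election by adding or deleting voters is
$\np$-hard in general, but easy when every ballot is an interval of a
societal axis. Faliszewski, Hemaspaandra, and Hemaspaandra proved that it
stays easy when logarithmically many voters, the mavericks, ignore the
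axis. Their proof rests on two earlier algorithms, one of which has to be
strengthened. We give a self-contained proof that takes less than a page.
If the axis is closed into a circle and cut at the preferred candidate,
adding voters and deleting voters become the same interval covering
problem, and one exchange argument solves it. We also give short proofs
of their other maverick-tolerance theorems for control and bribery.
\end{abstract}

\section{Introduction}\label{sec:intro}

Computational hardness is one possible defense of an election against
those who would tamper with it. That defense often fails when the voters
are single-peaked, that is, when their ballots follow a common
left-to-right axis~\cite{FHHR,BBHH}. Faliszewski, Hemaspaandra, and
Hemaspaandra~\cite{FHH} asked whether a few voters who disregard the axis
are enough to restore it. Their central finding is that for many control
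and bribery problems they are not. The principal theorem behind that
finding (Theorem~4.1 of~\cite{FHH}, generalized there as
Theorem~4.2\footnote{Theorem numbers for~\cite{FHH} refer to its arXiv
version of July 2012.}) says that approval elections with logarithmically
many mavericks can be controlled in polynomial time, by adding voters as
well as by deleting voters.

The proof in~\cite{FHH} tries every choice of mavericks to add or delete,
and then splits in two. For adding voters, it builds an equivalent
single-peaked election by breaking the mavericks into one-candidate
ballots, and calls an algorithm of~\cite{FHHR}. For deleting voters that
construction is not enough. So it returns to the correctness proof of a
second algorithm of~\cite{FHHR} and argues that the proof also tolerates
voters who cannot be deleted. A reader thus has to check two reductions,
two algorithms, and an extension of one of the algorithms.

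We keep the choice of mavericks and replace everything after it. Our
contributions are as follows.

\begin{itemize}
\item We prove the theorem in full, including its version with
unrestricted registered voters and its limited-nondeterminism version.
The idea is to list the candidates cyclically, starting just after the
preferred one. In that order, each useful addition or deletion of a
nonmaverick helps against an interval of rivals. No auxiliary election is
built, the two sides of the preferred candidate are not treated
separately, and no earlier result is invoked.

\item The same covering lemma proves the theorems of~\cite{FHH} on
Condorcet control and on three kinds of approval bribery (Theorems~4.4
and~5.1 there). The latter was originally obtained by adapting three more
algorithms, from~\cite{BBHH}.

\item The remaining maverick-tolerance theorem for control concerns
plurality (Theorem~4.6 there). We prove it by one path computation, which
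also yields Theorems~4.9 and~4.14 of~\cite{FHH}.
\end{itemize}

The whole proof of the main theorem is in Section~\ref{sec:control}. The
companion results are proved in the appendix. Section~\ref{sec:related}
discusses earlier work and says which ingredients come from it.

\section{Preliminaries}\label{sec:prelims}

We use the models of~\cite{FHH}. Throughout, $N$ is the size of the input.

\smallskip
{\bf Elections}\quad
An election has a candidate set $C$ and a list $V$ of votes, one for each
voter. In an approval election a vote is the set of candidates that the
voter approves, and $\score(c)$ counts the votes containing $c$. In
plurality and Condorcet elections a vote is a ranking of $C$. The
plurality score of $c$ counts the votes ranking $c$ first. Under approval
and plurality, all candidates of maximum score win. A Condorcet winner is
a candidate whom a strict majority prefers to $c$, for each other
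candidate $c$.

\smallskip
{\bf Attacks}\quad
Each problem gives an election, a preferred candidate $p$, and a budget
$K\geq0$, and asks whether at most $K$ moves can make $p$ a winner. In
CCAV (constructive control by adding voters) a move adds one voter from a
given pool $W$. In CCDV it deletes one voter from $V$. In CCAC it adds one
candidate from a given pool, whose members all voters also rank, and in
CCDC it deletes one candidate other than $p$.

In approval bribery a move replaces one vote by another. In
\emph{negative} bribery the new vote may contain $p$ only if the old one
did, and in \emph{strongnegative} bribery it may not contain $p$ at all.

The candidates other than $p$ are the \emph{rivals}. For approval
elections we put $\lead(c)=\score(c)-\score(p)$, so $p$ wins exactly when
no rival has a positive lead.

\smallskip
{\bf (Nearly) Single-peakedness}\quad
The input includes a linear order $L$ of the candidates, the \emph{axis}.
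An \emph{interval} of a linear order is a possibly empty set of
consecutive elements. An approval vote is consistent with $L$ if it is an
interval of $L$. A ranking is consistent with $L$ if it never puts a
candidate below both a candidate to its left and a candidate to its
right. Equivalently, each top segment of the ranking is an interval of
$L$. A voter whose vote is not consistent with $L$ is a \emph{maverick}.

Let $f$ be nondecreasing and computable in time polynomial in $N$. A
society is \emph{$f$-maverick-SP} if it has at most $f(N)$ mavericks,
counting those in $W$. A statement about \emph{log-maverick-SP} societies
is a statement about every such $f$ with $f(N)=O(\log N)$. Bribery has two
models. In the \emph{standard} model the bound must hold before and after
the bribes. In the \emph{marked} model at most $f(N)$ voters are marked,
and only they may be mavericks, before or after the bribes. All our
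algorithms begin by rejecting inputs that violate the stated restriction.

The class $\NT$ consists of the problems accepted in polynomial time with
at most $f(N)$ nondeterministic binary choices. Allowing $O(\log^k N)$
choices gives the class $\beta_k$.

\section{Control}\label{sec:control}

We first state the main theorem and its general form.

\begin{theorem}[{\cite[Theorem~4.1]{FHH}}]\label{t:main}
Over log-maverick-SP societies, both CCAV and CCDV for approval elections
belong to $\p$. For CCAV it is enough that the logarithmic bound hold for
the pool $W$; the votes in $V$ may be arbitrary.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.2 and Corollary~4.3]{FHH}}]\label{t:general}
Over $f$-maverick-SP societies, both problems belong to $\NT$, and hence
to $\beta_k$ if $f(N)=O(\log^k N)$. For CCAV it is again enough that the
bound hold for $W$.
\end{theorem}

Theorem~\ref{t:main} follows from Theorem~\ref{t:general} by trying all
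$2^{f(N)}=N^{O(1)}$ sequences of choices. The proof of
Theorem~\ref{t:general} starts with a change of order. Let the axis be
$c_1,\ldots,c_m$, with $p=c_j$. The \emph{rotated order} of the rivals is
\[
c_{j+1},\ \ldots,\ c_m,\ c_1,\ \ldots,\ c_{j-1}.
\]

\begin{observation}\label{o:rotate}
If $B$ is an interval of $L$, then whichever of $B$ and $C-B$ omits $p$
is an interval of the rotated order.
\end{observation}

\begin{proof}
If $p\notin B$, then $B$ lies on one side of $p$ and stays consecutive.
If $p\in B=\{c_a,\ldots,c_b\}$, then
$C-B=\{c_{b+1},\ldots,c_m,c_1,\ldots,c_{a-1}\}$.
\end{proof}

Next, suppose we are given finitely many linearly ordered points, an
integer \emph{demand} $d(c)$ for each point $c$, and a list of sets of
points. A \emph{cover} is a sublist in which each point $c$ belongs to at
least $d(c)$ sets.

\begin{lemma}\label{l:cover}
The existence of a cover of size at most $K$ can be tested in polynomial
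time with one nondeterministic binary choice for each listed set that is
not an interval.
\end{lemma}

\begin{proof}
Guess which non-intervals to take. Then, while some demand is unmet, let
$c$ be the first point with unmet demand, and among the untaken intervals
containing $c$ take one, $I$, that ends last. Reject if there is none.
Once all demands are met, accept if at most $K$ sets were taken.

An accepting run has found a cover of size at most $K$. Conversely,
suppose such a cover exists and the guess agrees with it. We claim that
the sets taken can always be completed, using only intervals, to a cover
of size at most $K$; this forces acceptance. The claim holds initially.
At a greedy step, a completion contains an untaken interval $J\ni c$, so
$I$ exists. If the completion does not use $I$, replace $J$ by $I$. It is
still a cover, since the points before $c$ are satisfied by the sets
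already taken, and every point of $J$ from $c$ onward lies in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Adding a vote that omits $p$, or deleting a vote that contains $p$,
lowers no lead, so we discard these moves. Adding a vote $v$ that
contains $p$ lowers by one the leads of the rivals in $C-v$. Deleting a
vote $v$ that omits $p$ lowers by one the leads of the rivals in $v$.
Neither move changes any other lead.

So list, for each remaining move, whichever of $v$ and $C-v$ omits $p$,
and give each rival $c$ the demand $\lead(c)$. A collection of moves makes
$p$ a winner exactly when its sets form a cover. By
Observation~\ref{o:rotate}, every set that comes from a nonmaverick is an
interval of the rotated order, so Lemma~\ref{l:cover} uses at most $f(N)$
choices. In CCAV the votes in $V$ enter only through the demands, so they
may be arbitrary.
\end{proof}

This completes the proof of the main theorem. As an illustration, the
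axis $a,b,p,c,d$ has rotated order $c,d,a,b$. Adding the vote $\{b,p,c\}$
helps $p$ against $d$ and $a$. These are at opposite ends of the axis,
but are neighbors after the rotation.

The algorithm finds the moves as well as the answer. It applies unchanged
when additions and deletions draw on one common budget, and raising every
demand by one handles the goal of making $p$ the unique winner.

Condorcet control needs only different sets and demands.

\begin{theorem}[{\cite[Theorem~4.4]{FHH}}]\label{t:condorcet}
Theorem~\ref{t:general} also holds for Condorcet elections.
\end{theorem}

For plurality, the problems of interest are those of candidate control.
For $r\geq1$, an \emph{$r$-valley} in a ranking consists of two
candidates, its \emph{ends}, and $r$ candidates that lie between the ends
on the axis and are ranked below both. Thus the mavericks are the voters
with a $1$-valley.

Valleys also handle three other notions from~\cite{FHH}. A society is
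\emph{Dodgson$_k$-SP} if each vote can be made consistent with the axis by
at most $k$ swaps of adjacent candidates in the vote. It is
\emph{PerceptionFlip$_k$-SP} if this can be done, separately for each
vote, by at most $k$ such swaps in the axis. Finally, for a candidate set
$S$ and $c\in S$, let the \emph{window} of $c$ consist of $c$ and its $r$
nearest members of $S$ on each side (all of them, if there are fewer). A
society is \emph{$r$-local} if, for all $S$ and $c\in S$, the plurality
score of $c$ in $S$ equals its score when only its window runs.

\begin{theorem}[{cf.~\cite[Theorems~4.6, 4.9, and~4.14]{FHH}}]\label{t:plurality}
Fix $k\geq0$ and $r\geq1$. Over societies in which at most $k$ votes have
an $r$-valley, CCAC and CCDC for plurality belong to $\p$. In particular,
they belong to $\p$ over $k$-maverick-SP, Dodgson$_k$-SP,
PerceptionFlip$_k$-SP, and $r$-local societies.
\end{theorem}

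\section{Bribery}\label{sec:bribery}

A briber never needs a replacement vote other than $\{p\}$ or
$\emptyset$. What is left is to choose the voters, and that is again a
task for Lemma~\ref{l:cover}.

\begin{theorem}[{cf.~\cite[Theorem~5.1]{FHH}}]\label{t:bribery}
In the standard model and in the marked model, approval bribery and its
negative and strongnegative variants belong to $\NT$ over $f$-maverick-SP
societies. In particular, all three belong to $\p$ over log-maverick-SP
societies.
\end{theorem}

\section{Related Work}\label{sec:related}

The complexity of control was first studied by Bartholdi, Tovey, and
Trick~\cite{BTT}. For unrestricted approval elections, hardness of voter
control is due to~\cite{HHR} and hardness of bribery to~\cite{FHHbribery}.
Walsh~\cite{Walsh} raised the question of how single-peakedness affects
the complexity of attacks. Later work on structured and nearly structured
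electorates includes~\cite{ErdLP,Yang,Kusek}; see also the
survey~\cite{ELP}.

The three papers closest to this one are~\cite{FHH,FHHR,BBHH}. The results
reproved here belong to~\cite{FHH}, and so does the idea of guessing what
happens to the mavericks. Faliszewski, Hemaspaandra, Hemaspaandra, and
Rothe~\cite{FHHR} solved approval voter control without mavericks. They
too discard useless voters and choose among the rest greedily, with one
algorithm for addition and another for deletion. Brandt, Brill,
Hemaspaandra, and Hemaspaandra~\cite{BBHH} solved single-peaked approval
bribery and Condorcet control, and our reduction to canonical bribes
follows~\cite{BBHH,FHH}. For plurality, guessing the mavericks' favorites
comes from~\cite{FHH}, and our path computation is a form of the dynamic
programs for CCAC in~\cite{FHHR,FHH}. The savings there come from treating
addition, deletion, and mavericks together, and from counting swaps by
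means of valleys.

The tools in the main proof are also old. Approval control and bribery
are treated as multicover problems by, among others, Bredereck et
al.~\cite{BFNST}. The greedy rule for covering by intervals is folklore.
Observation~\ref{o:rotate} is an instance of Tucker's device~\cite{Tucker}
for turning circular ones into consecutive ones in a binary matrix, by
complementing the rows that have a one in a fixed column. Consecutive and
circular ones have been used for winner determination by
Peters~\cite{Peters} and by Peters and Lackner~\cite{PL}. Our contribution
is to notice that complementing at the column of $p$ records exactly what
a useful control move does to the leads. One exchange argument then serves
both kinds of control, and the voters who are left alone become mere
demands. We know of no earlier proof of Theorem~\ref{t:main} along these
lines.

\section{Conclusions and Open Directions}\label{sec:conclusions}

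The tolerance of these voter control and bribery problems for mavericks
has a single explanation. Each is a covering problem in which
nonmavericks supply intervals, and covering by intervals is easy whatever
the demands are. A maverick therefore costs at most one binary choice.

We have not revisited the manipulation and hardness results
of~\cite{FHH}. Nor have we addressed the conjecture made there that
approval voter control with $O(\log^k N)$ mavericks is complete for
$\beta_k$. The covering problem of Lemma~\ref{l:cover} may be a convenient
setting in which to study it.

\appendix

\section{Proofs from Section~\ref{sec:control}}

\begin{proof}[Proof of Theorem~\ref{t:condorcet}]
For a rival $c$, let $\mu(c)$ be the number of votes in $V$ preferring $p$
to $c$ minus the number preferring $c$ to $p$. Associate with the addition
of a vote the set of rivals it ranks below $p$, and with the deletion of a
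vote the set of rivals it ranks above $p$. A move raises $\mu$ by one on
its set and lowers $\mu$ by one elsewhere. Each set omits $p$ and is a top
segment of the vote or the complement of one. For a nonmaverick it is
therefore an interval of the rotated order, by
Observation~\ref{o:rotate}.

Suppose exactly $t$ moves are made and $x(c)$ of their sets contain $c$.
Then $p$ is the Condorcet winner exactly when $\mu(c)+2x(c)-t\geq1$ for
all rivals $c$, that is, when the sets form a cover for the demands
\[
d(c)=\lceil (t+1-\mu(c))/2\rceil .
\]
Apply Lemma~\ref{l:cover} with budget $t$, for each $t\geq0$ that exceeds
neither $K$ nor the number of available moves. A cover with fewer than $t$
sets can be padded to one with exactly $t$. The list of sets does not
depend on $t$, so we make the at most $f(N)$ choices once and use them for
every $t$. In CCAV the votes in $V$ again affect only the demands.
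\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plurality}]
Let $D$ be the set of all candidates, including the pool. Let $F$ be the
set of candidates who must run: the original candidates in CCAC, and
$\{p\}$ in CCDC. It suffices to find a smallest (for CCAC) or largest (for
CCDC) set $S$ with $F\subseteq S\subseteq D$ in which $p$ wins.

Let $v_1,\ldots,v_h$, where $h\leq k$, be the votes with an $r$-valley.
Try every value $t$ for the score of $p$ in $S$, and every choice
$b_1,\ldots,b_h$ of these voters' favorites in $S$. Call the $b_i$ and the
members of $F$ \emph{required}. Call a candidate \emph{forbidden} if some
$v_i$ prefers it to $b_i$. A set $S$ contains $F$ and has the chosen
favorites exactly when it contains every required candidate and no
forbidden one.

Any other vote that ranks $c$ first in the window of $c$ also ranks $c$
first in $S$. Indeed, a member of $S$ preferred to $c$ would lie beyond
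$r$ members of the window, and would form an $r$-valley with them and $c$.
So the score of $c$ is determined by its window: it is the number of $i$
with $b_i=c$, plus the number of other votes ranking $c$ first in the
window.

Extend the axis by $2r$ dummies at each end, to be ignored in scoring.
Form a directed graph whose vertices are the increasing $2r$-tuples that
contain no forbidden candidate and skip no required candidate between
consecutive entries. Put an arc from $(x_0,\ldots,x_{2r-1})$ to
$(x_1,\ldots,x_{2r})$ if $x_r$ is a dummy, or if the window
$x_0,\ldots,x_{2r}$ gives $x_r$ a score of at most $t$, with equality when
$x_r=p$. The paths from the tuple of left dummies to the tuple of right
dummies spell out exactly the sets $S\supseteq F$ that have the chosen
favorites and in which $p$ wins with score $t$. The path for $S$ has
$\|S\|+2r$ arcs. The graph is acyclic and of polynomial size, so shortest
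and longest paths can be found in polynomial time. There are polynomially
many choices of $t,b_1,\ldots,b_h$, and the first assertion follows.

We turn to the four special cases. The $k$-maverick-SP case is $r=1$.

A Dodgson$_k$-SP or PerceptionFlip$_k$-SP vote has no $(k+1)$-valley. For
if $a$ and $b$ are the ends of a valley and $x$ is one of its other
members, then the swaps, whether in the vote or in the axis, must reverse
the pair $\{a,x\}$ or the pair $\{x,b\}$. These pairs are different for
different $x$, and a swap reverses only one pair. Both restrictions can be
checked by trying all sequences of at most $k$ swaps.

Lastly, a society is $r$-local exactly when no vote has an $r$-valley. We
showed above that votes without $r$-valleys give $c$ the same score in its
window as in $S$. If some vote has an $r$-valley, let $S$ be its $r+2$
candidates and let $c$ be the less preferred end. Passing from $S$ to the
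window of $c$ gains $c$ this vote and loses it none, so the society is not
$r$-local.
\end{proof}

\section{Proof from Section~\ref{sec:bribery}}

\begin{proof}[Proof of Theorem~\ref{t:bribery}]
Give each bribed voter the vote $\{p\}$ if that is allowed, and
$\emptyset$ otherwise. This minimizes all leads simultaneously. It also
creates no maverick, so it is legal in both models.

\smallskip\noindent{\bf Strongnegative bribery}\quad
Replacing a vote by $\emptyset$ has the same effect as deleting it, so
Theorem~\ref{t:general} applies.

\smallskip\noindent{\bf Negative bribery}\quad
A bribe replaces $v$ by $v\cap\{p\}$. It lowers by one the leads of the
rivals in $v-\{p\}$ and changes no others. For a nonmaverick this set is
an interval of $L$ restricted to the rivals. Apply Lemma~\ref{l:cover} to
that order, with demands $\lead(c)$.

\smallskip\noindent{\bf Bribery}\quad
Let $U$ be the list of votes that omit $p$. If $\|U\|\leq K$, we bribe all
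of $U$ and $p$ is approved unanimously. So let $\|U\|>K$. A bribe in $U$
lowers every lead by at least one, and a bribe outside $U$ lowers every
lead by at most one. We may therefore assume that exactly $K$ votes are
bribed, all in $U$. Bribing $v\in U$ lowers the lead of $c$ by two if
$c\in v$, and by one otherwise. Hence $K$ votes from $U$ succeed exactly
when they form a cover for the demands $\lead(c)-K$. A smaller cover can be
padded to size $K$ within $U$, so Lemma~\ref{l:cover} applies, again with
$L$ restricted to the rivals.
\end{proof}

\end{document}
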